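\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{fullpage}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\fol}{{FO}$[<]$\xspace}
\newcommand{\G}{{\mathbf{G\,}}}
\newcommand{\U}{{\mathbf{\,U\,}}}
\newcommand{\X}{{\mathbf{X\,}}}
\newcommand{\suffix}[2]{#1[#2,\infty]}
\newcommand{\el}{\mathrm{E}}
\newcommand{\model}[1]{\underline{#1}}
\newcommand{\merge}{\mathrm{mrg}}
\newcommand{\after}[1]{\langle #1 \rangle}
\newcommand{\same}{\mathrm{same}}

\title{A Short Proof of Kamp's Theorem for Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Finkbeiner and Zimmermann showed that HyperLTL has the same expressive power as HyperFO, a guarded first-order logic over sets of traces. Their proof is a reduction to Kamp's theorem for future-only LTL over infinite words. That theorem is also a special case of their result, and it accounts for almost all of the difficulty.

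We give a short and effective proof of the equivalence that assumes neither Kamp's theorem nor any substitute for it. The main step shows that LTL can skip a prefix with a prescribed value in a finite aperiodic monoid. It consists of one induction and one until-formula, which checks a sequence of guesses for local consistency. The argument needs no past operators, no decomposition of the monoid, and no separate treatment of infinite words.
\end{abstract}


\section{Introduction}
\label{sec_intro}

Linear-time temporal logic (LTL) has no variables and only two modalities, yet it expresses every first-order property of an infinite execution trace. This is Kamp's theorem~\cite{Kamp68}, by which we always mean the future-only version of Gabbay, Pnueli, Shelah, and Stavi~\cite{GPSS80}.

Requirements that compare several executions, such as information-flow policies, are properties of sets of traces, or \emph{hyperproperties}~\cite{CS10}. HyperLTL~\cite{CFKMRS14} specifies them by placing trace quantifiers in front of an LTL formula. For instance,
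\[
\forall \pi.\ \forall \pi'.\ \G(i_\pi \leftrightarrow i_{\pi'}) \rightarrow \G(o_\pi \leftrightarrow o_{\pi'})
\]
says that the output stream is a function of the input stream. Finkbeiner and Zimmermann~\cite{FZ17} identified a first-order logic, HyperFO, with exactly the expressive power of HyperLTL. Their proof merges the quantified traces into one and then invokes Kamp's theorem. Conversely, restricting their result to singleton sets of traces gives Kamp's theorem back. Any complete proof must therefore prove Kamp's theorem, and this is the part that needs simplifying.

The known proofs follow two main routes. The logical one rewrites formulas, either to separate past from future~\cite{Gabbay89} or to reach a normal form that describes a sequence of intervals~\cite{GPSS80,Rabinovich14}. In Rabinovich's proof~\cite{Rabinovich14}, which also covers other flows of time, the work lies in closing the normal form under negation, and the future-only version needs a further modification. The recent proof of ten Cate and Gastin~\cite{tCG26} for finite words similarly rests on closure properties of temporal programs with past and future tests.

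The algebraic route passes through aperiodic monoids or counter-free automata. It uses either the Krohn--Rhodes decomposition~\cite{CPP93} or the induction of Wilke~\cite{Wilke99}, which Diekert and Gastin~\cite{DG08} recast in terms of local divisors and carried out for infinite words. A compact account for finite words is given by Diekert and Kufleitner~\cite{DK16}. Here, one inducts on both the monoid and the alphabet, cuts words at a chosen letter, and reads the blocks as letters of a new alphabet. Three more inductions, on formulas, show that LTL can cut at the first occurrence of that letter, cut at the last one, and simulate a formula over blocks. Infinite words add further cases.

Can the formula be written down directly, without changing the monoid or the alphabet? In Section~\ref{sec_ltl}, we show that it can. To verify that some prefix of a trace has value~$m$, we guess at each position the value of the part of the prefix that is still to be read. A single until checks that consecutive guesses fit together. Aperiodicity allows us to make the right guess by looking ahead, \emph{without knowing where the prefix ends}. This is Lemma~\ref{lemma_prefix}, and it replaces all the machinery just described. Kamp's theorem then follows by induction on the quantifier rank. Since a quantifier cuts a trace into a finite prefix and another trace, infinite products never arise. In Section~\ref{sec_fo}, we derive the equivalence of HyperLTL and HyperFO (Theorem~\ref{thm_main}).

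Our contribution is the proof of Lemma~\ref{lemma_prefix} and the resulting route to infinite words. The order of the induction, and the attention to the shortest prefix and suffix that reach a given ideal, come from Sch\"utzenberger's characterization of the star-free languages~\cite{Schuetzenberger65}. Values of infixes are recovered from annotations of single positions by Colcombet~\cite{Colcombet07} and, closer to our guesses, by Barloy et al.~\cite{BTVZ26}, who store values of prefixes in the auxiliary relations of a dynamic program. The facts about types in Lemma~\ref{lemma_types} are the classical Ehrenfeucht--Fra\"iss\'e ones (cf.~\cite{Thomas97}), and we include their proofs. The merging of traces is taken from~\cite{FZ17} (cf.~\cite{Thomas09}), with one small correction.


\section{LTL and HyperLTL}
\label{sec_hyperltl}

Let $\ap$ be a finite non-empty set of atomic propositions and let $\Sigma = 2^{\ap}$. A \emph{trace} is an infinite word $t = t(0)t(1)\cdots$ over $\Sigma$. We write $\suffix{t}{j}$ for its suffix $t(j)t(j+1)\cdots$. LTL formulas are generated by
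\[
\psi ::= a \mid \neg\psi \mid \psi\vee\psi \mid \X\psi \mid \psi\U\psi \qquad (a \in \ap).
\]
The boolean connectives have their usual meaning, and
\begin{itemize}
\item $t \models a$ if $a \in t(0)$,
\item $t \models \X\psi$ if $\suffix{t}{1} \models \psi$, and
\item $t \models \psi_1\U\psi_2$ if, for some $j \ge 0$, we have $\suffix{t}{j} \models \psi_2$ and $\suffix{t}{i} \models \psi_1$ for all $i<j$.
\end{itemize}
A letter $c \in \Sigma$ also stands for the formula $\bigwedge_{a \in c} a \wedge \bigwedge_{a \notin c} \neg a$, which says $t(0) = c$. An empty disjunction is false.

A HyperLTL sentence has the form
\begin{equation}
\label{eq_hyperltl}
Q_1\pi_1.\cdots Q_k\pi_k.\ \psi,
\end{equation}
where $k \ge 1$, each $Q_j$ is $\exists$ or $\forall$, and $\psi$ is an LTL formula over $\ap_k = \set{a_{\pi_j} \mid a \in \ap,\ 1 \le j \le k}$. Here and below, we assume that distinct quantifiers bind distinct variables. The \emph{merge} of traces $t_1,\ldots,t_k$ over $\ap$ is the trace over $\ap_k$ given by
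\[
\merge(t_1,\ldots,t_k)(n) = \set{a_{\pi_j} \mid 1 \le j \le k,\ a \in t_j(n)}.
\]
A set $T$ of traces satisfies (\ref{eq_hyperltl}) if
\[
Q_1 t_1 \in T.\cdots Q_k t_k \in T.\ \ \merge(t_1,\ldots,t_k) \models \psi.
\]
This is the usual semantics by trace assignments, because advancing all the $t_j$ by one step amounts to advancing their merge by one step.


\section{The Expressive Power of LTL}
\label{sec_ltl}

A trace $t$ is represented by the structure $\model{t} = (\nats, <, (P_a)_{a \in \ap})$ with $P_a = \set{n \mid a \in t(n)}$. We write \fol for first-order logic with equality over this signature. The goal of this section is a new proof of the following result.

\begin{theorem}[\cite{Kamp68,GPSS80}]
\label{thm_kamp}
From an \fol sentence $\theta$ one can compute an LTL formula $\psi$ such that, for all traces $t$, we have $\model{t} \models \theta$ if and only if $t \models \psi$.
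\end{theorem}

We first show that LTL can skip a prefix with a given value in an aperiodic monoid. Then we apply this to the monoid of first-order types.


\subsection{Skipping a Prefix}
\label{subsec_prefix}

A finite monoid $M$ is \emph{aperiodic} if there is an $N$ with $q^N = q^{N+1}$ for all $q \in M$. The only consequence we need is that
\begin{equation}
\label{eq_absorb}
m = pmq \quad\text{implies}\quad m = mq,
\end{equation}
which holds because $m = p^N m q^N = p^N m q^{N+1} = mq$. Taking $m=1$ shows that $pq=1$ only if $p=q=1$. We call $p$ a \emph{factor} of $m$ if $m = \alpha p \beta$ for some $\alpha,\beta \in M$.

\begin{lemma}
\label{lemma_prefix}
Let $h \colon \Sigma^* \rightarrow M$ be a morphism into a finite aperiodic monoid. For every $m \in M$ and every LTL formula $\psi$, one can construct an LTL formula $\after{m}\psi$ whose models are exactly the traces $wt'$ with $w \in \Sigma^*$, $h(w) = m$, and $t' \models \psi$.
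\end{lemma}

\begin{proof}
We use induction on the number of factors of $m$, for all $\psi$ simultaneously. Call $h(w)$ the \emph{value} of $w$. A word has value $1$ if and only if all its letters do, so we can put $\after{1}\psi = (\bigvee_{h(c)=1} c) \U \psi$.

Now let $m \neq 1$. Call $r \in M$ \emph{complete} if $m$ is a factor of $r$, and call a word complete if its value is. The empty word is not complete, and every word with a complete infix is complete. Let $D$ be the set of factors of $m$ that are not complete. Each $p \in D$ has fewer factors than $m$, since all its factors are factors of $m$ and $m$ is not among them. So the induction hypothesis applies to every $p \in D$.

For each complete $r$, fix one decomposition $r = \alpha m \beta$ and put $\widehat{r} = \alpha m$. For $s \in M$, the formula
\[
\gamma_s = \bigvee \bigl\{\, \after{p}c \;\bigm|\; p \in D,\ c \in \Sigma,\ r = p\,h(c) \text{ is complete, and } \widehat{r} = s \,\bigr\}
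\]
is to be read as ``the guess is $s$''. These formulas have two properties.

\begin{itemize}
\item[(A)] \emph{A trace satisfies $\gamma_s$ for at most one $s$.}

If it satisfies $\gamma_s$, then it has a complete prefix $uc$, of some value $r$ with $\widehat{r} = s$, such that $u$ is not complete. Thus $uc$ is the shortest complete prefix of the trace, which determines $s$.

\item[(B)] \emph{If $v$ is a complete suffix of a word of value $m$, then every trace beginning with $v$ satisfies $\gamma_{h(v)}$.}

Write $v = ucv'$, where $uc$ is the shortest complete prefix of $v$. Then $h(u) \in D$, so the trace satisfies $\gamma_{\widehat{r}}$ for $r = h(uc)$. Let $r = \alpha m \beta$ be the fixed decomposition and put $q = \beta\, h(v')$, so that $h(v) = \alpha m q$. By assumption, $m = p\,h(v) = (p\alpha) m q$ for some $p \in M$. Now (\ref{eq_absorb}) yields $mq = m$, and hence $h(v) = \alpha m = \widehat{r}$.
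\end{itemize}

We define
\begin{equation}
\label{eq_formula}
\after{m}\psi \;=\; \gamma_m \wedge
\Bigl[\Bigl(\bigvee_{c \in \Sigma,\, s \in M} \gamma_{h(c)s} \wedge c \wedge \X\gamma_s\Bigr)
\U
\Bigl(\bigvee_{c \in \Sigma,\, p \in D} \gamma_{h(c)p} \wedge c \wedge \X\after{p}\psi\Bigr)\Bigr].
\end{equation}

Suppose that $t$ satisfies (\ref{eq_formula}), with the right argument of the until holding at position $j$. For each $i \le j$, the suffix $\suffix{t}{i}$ satisfies some $\gamma_{s_i}$, and $s_i$ is unique by (A). The formula therefore gives
\[
s_0 = m, \qquad s_i = h(t(i))\,s_{i+1} \ \text{ for } i<j, \qquad s_j = h(t(j))\,h(v),
\]
where $\suffix{t}{j+1} = vt'$ and $t' \models \psi$. Hence $w = t(0)\cdots t(j)\,v$ has value $m$, and $t = wt'$ as required.

Conversely, let $t = wt'$ with $h(w) = m$ and $t' \models \psi$. For $0 \le i \le |w|$, let $s_i$ be the value of $w$ with its first $i$ letters removed. Then $s_i = h(t(i))\,s_{i+1}$ for $i<|w|$. As $s_0 = m$ is complete and $s_{|w|} = 1$ is not, there is a $j<|w|$ such that $s_0,\ldots,s_j$ are complete and $s_{j+1}$ is not. By (B), we have $\suffix{t}{i} \models \gamma_{s_i}$ for all $i \le j$. Moreover, $s_{j+1} \in D$ and $\suffix{t}{j+1} \models \after{s_{j+1}}\psi$. So $\gamma_m$ holds at position $0$, the left argument of the until holds at all $i<j$, and the right one holds at $j$.
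\qed
\end{proof}

\begin{example}
Let $\Sigma = \set{c,d}$ and $M = \set{1,c,d,cd,dc,0}$ with $cdc = c$, $dcd = d$, and $cc=dd=0$. The words of value $m = cd$ form the language $(cd)^+$, and $D = \set{1}$. The decompositions $c = 1 \cdot m \cdot c$ and $d = d \cdot m \cdot 1$ give $\widehat{c} = cd$ and $\widehat{d} = d$. These are indeed the values of the suffixes of words in $(cd)^+$ that begin with $c$ and with $d$, respectively. Formula (\ref{eq_formula}) simplifies to
\[
c \wedge \bigl[\bigl((c \wedge \X d) \vee (d \wedge \X c)\bigr) \U (d \wedge \X\psi)\bigr].
\]
\end{example}


\subsection{Types of Words}
\label{subsec_types}

The \emph{$n$-type} of a finite or infinite word $w$ records the ways of cutting it $n$ times:
\[
\tau_0(w) = \emptyset, \qquad
\tau_{n+1}(w) = \set{(\tau_n(u),c,\tau_n(v)) \mid w = ucv,\ u \in \Sigma^*,\ c \in \Sigma}.
\]
It belongs to the finite set $\Theta_n$, where $\Theta_0 = \set{\emptyset}$ and $\Theta_{n+1} = 2^{\Theta_n \times \Sigma \times \Theta_n}$. The \emph{rank} of a first-order formula is the nesting depth of its quantifiers.

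\begin{lemma}
\label{lemma_types}
The following statements hold for every $n$.
\begin{enumerate}
\item For every word $w$, the type $\tau_{n+1}(w)$ determines $\tau_n(w)$.
\item For finite words $u$ and $v$, the types $\tau_n(u)$ and $\tau_n(v)$ determine $\tau_n(uv)$.
\item For finite words $u$ and $e \ge 2^n-1$, we have $\tau_n(u^e) = \tau_n(u^{e+1})$.
\item For traces $t$ and \fol sentences $\theta$ of rank at most $n$, the type $\tau_n(t)$ determines whether $\model{t} \models \theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three items are trivial for $n=0$. For these, we give the step from $n$ to $n+1$.

1. To obtain $\tau_{n+1}(w)$ from $\tau_{n+2}(w)$, replace the two $(n+1)$-types in each triple by the $n$-types they determine.

2. A cut of $uv$ lies in $u$ or in $v$. A cut $u = u'cu''$ contributes $(\tau_n(u'),c,\tau_n(u''v))$ to $\tau_{n+1}(uv)$. By induction, this triple is determined by the element $(\tau_n(u'),c,\tau_n(u''))$ of $\tau_{n+1}(u)$ and by $\tau_n(v)$, which is known by Item~1. Cuts in $v$ are symmetric.

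3. Let $e \ge 2^{n+1}-1$ and consider the triples $(\tau_n(u^iu'),c,\tau_n(u''u^j))$ with $u = u'cu''$. Those with $i+j = e-1$ form $\tau_{n+1}(u^e)$, and those with $i+j = e$ form $\tau_{n+1}(u^{e+1})$. In the first case, one of $i,j$ is at least $2^n-1$, and we increase it by one. In the second case, one of them is at least $2^n$, and we decrease it by one. By induction and Item~2, neither operation changes the triple.

4. More generally, let $\theta$ be a formula of rank at most $n$, let $t = u_0c_1u_1\cdots c_\ell u_\ell$, and let every free variable be placed on one of the displayed letters $c_i$. We show by induction on $\theta$ that its truth value depends only on the index $i$ given to each variable and on the list
\[
\tau_n(u_0),\ c_1,\ \tau_n(u_1),\ \ldots,\ c_\ell,\ \tau_n(u_\ell).
\]
This is clear for atomic formulas and boolean connectives. For $\exists y.\ \theta'$, it suffices to know which lists of $(n-1)$-types arise from placing $y$. If $y$ is placed on a displayed letter, we lower all types by Item~1. Placing $y$ inside $u_i$ corresponds to replacing $\tau_n(u_i)$ by any one of the triples it contains, with $y$ on the middle letter, and lowering the other types.
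\qed
\end{proof}


\subsection{From Types to Formulas}
\label{subsec_kamp}

An $(n+1)$-type is a set of statements of the form ``after a prefix of this $n$-type come this letter and a suffix of that $n$-type''. Lemma~\ref{lemma_prefix} expresses exactly such statements.

\begin{proof}[of Theorem~\ref{thm_kamp}]
By induction on $n$, we construct for every $\sigma \in \Theta_n$ an LTL formula $\psi^n_\sigma$ whose models are the traces of $n$-type $\sigma$. For $n=0$, take a tautology.

For the step, let $M_n = \set{\tau_n(u) \mid u \in \Sigma^*}$. By Items~2 and~3 of Lemma~\ref{lemma_types}, the product $\tau_n(u)\tau_n(v) = \tau_n(uv)$ turns $M_n$ into a finite aperiodic monoid and $\tau_n \colon \Sigma^* \rightarrow M_n$ into a morphism. By Lemma~\ref{lemma_prefix}, for every trace $t$ and all $m \in M_n$, $c \in \Sigma$, and $\rho \in \Theta_n$,
\[
(m,c,\rho) \in \tau_{n+1}(t) \quad\text{if and only if}\quad t \models \after{m}(c \wedge \X\psi^n_\rho).
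\]
Triples whose first component is outside $M_n$ never belong to $\tau_{n+1}(t)$, and we represent them by false. Now let $\psi^{n+1}_\sigma$ be the conjunction of the formulas for the triples in $\sigma$ and of the negated formulas for the other triples in $\Theta_n \times \Sigma \times \Theta_n$.

By Item~4, a sentence $\theta$ of rank $n$ is equivalent to the disjunction of the $\psi^n_\sigma$ over the $n$-types $\sigma$ of its models.

The construction is effective. The proof of Lemma~\ref{lemma_types} gives recursive procedures that multiply types and evaluate $\theta$ on a type. The first one computes $M_n$ from the types of the empty word and the letters. The second one can be run on every $\sigma \in \Theta_n$ to select the disjuncts. If $\sigma$ is not the type of a trace, its answer does not matter, as $\psi^n_\sigma$ is then unsatisfiable.
\qed
\end{proof}


\section{First-order Logic over Sets of Traces}
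\label{sec_fo}

We recall the definition of HyperFO from~\cite{FZ17}. A set $T$ of traces is represented by the structure $\model{T}$ with universe $T \times \nats$ in which
\begin{itemize}
\item $(t,n) < (t',n')$ holds if $t=t'$ and $n<n'$,
\item the equal-level predicate $\el((t,n),(t',n'))$ holds if $n=n'$, and
\item $P_a((t,n))$ holds if $a \in t(n)$.
\end{itemize}
For $Q \in \set{\exists,\forall}$, we write $Q^M x$ for the quantifier $Qx$ relativized to the $<$-minimal elements, i.e., to $T \times \set{0}$. We write $Q^G y \ge x$ for $Qy$ relativized to $x<y \vee x=y$, and call $x$ the \emph{guard} of $y$. A HyperFO sentence has the form
\begin{equation}
\label{eq_hyperfo}
Q_1^M x_1.\cdots Q_k^M x_k.\ \chi
\qquad\text{with}\qquad
\chi = R_1^G y_1 \ge x_{g_1}.\cdots R_\ell^G y_\ell \ge x_{g_\ell}.\ \eta,
\end{equation}
where $Q_j,R_i \in \set{\exists,\forall}$, $g_i \in \set{1,\ldots,k}$, and $\eta$ is a boolean combination of atoms $P_a(y_i)$, $\el(y_i,y_j)$, $y_i<y_j$, and $y_i=y_j$. A HyperFO sentence $\phi$ and a HyperLTL sentence $\phi'$ are \emph{equivalent} if, for every set $T$ of traces, $\model{T} \models \phi$ if and only if $T \models \phi'$.

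\begin{theorem}[\cite{FZ17}]
\label{thm_main}
Every HyperFO sentence has an equivalent HyperLTL sentence, and vice versa. Both translations are effective.
\end{theorem}

Neither translation changes the outer quantifiers. Say that $\chi$ as in (\ref{eq_hyperfo}) and an LTL formula $\psi$ over $\ap_k$ \emph{match} if, for all $T$ and all $t_1,\ldots,t_k \in T$,
\[
\model{T} \models \chi\bigl((t_1,0),\ldots,(t_k,0)\bigr)
\quad\text{if and only if}\quad
\merge(t_1,\ldots,t_k) \models \psi.
\]
In this case, (\ref{eq_hyperltl}) and (\ref{eq_hyperfo}) are equivalent, since $t \mapsto (t,0)$ is a bijection between the ranges of $Q_j\pi_j$ and $Q_j^M x_j$. This includes $T = \emptyset$, where both sentences hold exactly if $Q_1 = \forall$. So the next two lemmas prove the theorem.

\begin{lemma}
\label{lemma_fo2ltl}
From $\chi$ as in (\ref{eq_hyperfo}) one can compute a matching LTL formula over $\ap_k$.
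\end{lemma}

\begin{proof}
The \fol sentence
\[
\same_{g,g'} = \forall z.\ \bigwedge_{a \in \ap} \bigl(P_{a_{\pi_g}}(z) \leftrightarrow P_{a_{\pi_{g'}}}(z)\bigr)
\]
holds on $\merge(t_1,\ldots,t_k)$ if and only if $t_g = t_{g'}$. We turn $\chi$ into an \fol sentence $\theta$ over $\ap_k$ by dropping the guards and simultaneously replacing
\begin{align*}
P_a(y_i) &\ \text{ by }\ P_{a_{\pi_{g_i}}}(y_i),
& y_i<y_j &\ \text{ by }\ y_i<y_j \wedge \same_{g_i,g_j},\\
\el(y_i,y_j) &\ \text{ by }\ y_i=y_j,
& y_i=y_j &\ \text{ by }\ y_i=y_j \wedge \same_{g_i,g_j}.
\end{align*}
Let each $x_j$ denote $(t_j,0)$. Then $y_i$ ranges over the pairs $(t_{g_i},n_i)$ with $n_i \in \nats$ in $\chi$, and over the numbers $n_i \in \nats$ in $\theta$. Under this bijection, each atom has the same truth value in $\model{T}$ as its replacement has on $\merge(t_1,\ldots,t_k)$. Hence the same is true of $\chi$ and $\theta$. Theorem~\ref{thm_kamp}, applied to $\theta$ over $\ap_k$, yields the matching formula.
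\qed
\end{proof}

The conjuncts $\same_{g_i,g_j}$ are the correction mentioned in the introduction. They are absent from the translation in the arXiv version of~\cite{FZ17}, but they are needed: the sentence
\[
\forall^M x_1.\ \forall^M x_2.\ \exists^G y_1 \ge x_1.\ \exists^G y_2 \ge x_2.\ y_1=y_2
\]
expresses $|T| \le 1$, whereas its translation without them is valid.

The other direction is the standard translation of temporal logic, with the first trace serving as the time axis.

\begin{lemma}
\label{lemma_ltl2fo}
From an LTL formula $\psi$ over $\ap_k$ one can compute a matching $\chi$ as in (\ref{eq_hyperfo}).
\end{lemma}

\begin{proof}
We transcribe the semantics of $\psi$ into an \fol formula $\psi^*(y)$. Put $b^*(y) = P_b(y)$ for $b \in \ap_k$, let $^*$ commute with $\neg$ and $\vee$, and, with fresh variables $z$ and $z'$, put
\begin{align*}
(\X\psi_1)^*(y) &= \exists z.\ y<z \wedge \neg(\exists z'.\ y<z'<z) \wedge \psi_1^*(z),\\
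(\psi_1\U\psi_2)^*(y) &= \exists z.\ y \le z \wedge \psi_2^*(z) \wedge \forall z'.\ (y \le z'<z \rightarrow \psi_1^*(z')).
\end{align*}
Then $\theta = \exists y.\ \neg(\exists z.\ z<y) \wedge \psi^*(y)$ holds on the same traces as $\psi$. Guard every quantifier of $\theta$ by $x_1$, and then replace each atom $P_{a_{\pi_j}}(y)$ by $\exists^G z \ge x_j.\ (\el(y,z) \wedge P_a(z))$ with a fresh $z$.

Let each $x_j$ denote $(t_j,0)$. The map $n \mapsto (t_1,n)$ is an order isomorphism from $\nats$ onto the range of the quantifiers guarded by $x_1$, and the replacement of $P_{a_{\pi_j}}(y)$ holds at $(t_1,n)$ if and only if $a \in t_j(n)$. So the new formula holds in $\model{T}$ if and only if $\merge(t_1,\ldots,t_k) \models \psi$. Finally, each guarded quantifier ranges over a non-empty set $\set{t_j} \times \nats$ that does not depend on the other guarded variables. The usual prenex rules therefore apply and bring the formula into the shape required by (\ref{eq_hyperfo}).
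\qed
\end{proof}


\section{Conclusion and Discussion}
\label{sec_conc}

We have proved the equivalence of HyperLTL and HyperFO from the definitions, for arbitrary sets of traces and with effective translations. Apart from the routine handling of types and merged traces, the proof consists of the implication~(\ref{eq_absorb}) and the formula~(\ref{eq_formula}). What keeps it short is that Lemma~\ref{lemma_prefix} allows an arbitrary continuation $\psi$. The same induction hypothesis then supplies the guesses and finishes the prefix, and no formula ever has to be confined to a part of the trace.

The translation from HyperFO is non-elementary, because the sets $\Theta_n$ grow as a tower of exponentials. Lemma~\ref{lemma_prefix} itself is cheap. The construction of $\after{m}\psi$ only involves the formulas $\after{p}\psi$ and $\after{p}c$ with $p \in M$ and $c \in \Sigma$. If equal subformulas are shared, it therefore adds to $\psi$ a number of operators that is polynomial in $|M|$ and $|\Sigma|$.

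Our argument relies on discrete time, since it compares the guesses at adjacent positions. This suffices for HyperLTL, but it does not give Kamp's theorem with until and since over all Dedekind-complete orders, as~\cite{Kamp68,Rabinovich14} do. We leave open whether a similar guess-and-check formula exists in that setting.


\end{document}
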